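\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,parskip}
\usepackage{tcolorbox}
\usepackage[colorlinks=true]{hyperref}

\newtcolorbox{wbox}{colback=white}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\title{Robust Stable Matchings:\\ Only the Side with Fewer Changes Matters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider two stable matching instances on the same $n$ workers and $n$ firms that differ in the lists of $p$ workers and $q$ firms, where $p\le q$. A matching is robust if it is stable in both. Gangam, Mai, Raju and Vazirani showed that the robust stable matchings form a sublattice when $p\le 1$, and gave an $O(n^{p+q+2})$-time algorithm for the general case.

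We prove that, for every $q$, the robust stable matchings are a union of $2^{O(p)}$ sublattices, whose Birkhoff partial orders can be computed deterministically in time $2^{O(p)}n^2$. This yields:
\begin{enumerate}
\item a $2^{O(p)}n^2$-time algorithm for finding a robust stable matching, and enumeration with the same delay,
\item a fixed-parameter algorithm for a robust stable matching of minimum cost, and
\item an extended formulation of size $2^{O(p)}n^2$ for the convex hull of the robust stable matchings.
\end{enumerate}
The number of sublattices is optimal up to the constant in the exponent, and so is the running time under the Exponential Time Hypothesis. Under that hypothesis, the threshold for polynomial-time solvability is $p=\Theta(\log n)$. These results answer both open problems of Gangam et al. They extend to any number $k$ of instances at the price of a factor $k\log n$.
\end{abstract}

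\section{Introduction}

In the stable matching model of Gale and Shapley~\cite{GS}, every agent has a single preference list. When lists are uncertain or are revised, one would like a matching that is stable for the original instance $A$ and also for the revised instance $B$. Such a matching is called a \emph{robust stable matching}. Deciding whether one exists is NP-complete~\cite{MO}, so it is natural to ask how the difficulty grows with the amount of change.

Gangam, Mai, Raju and Vazirani~\cite{GMRV} say that $(A,B)$ has \emph{type $(p,q)$} if at most $p$ workers and at most $q$ firms have different lists in the two instances. By symmetry one may take $p\le q$. They proved that for $p\le1$ the robust stable matchings form a sublattice of both stable matching lattices and the natural linear program is integral, and that both properties fail for type $(2,2)$. For general $(p,q)$ they gave an algorithm with running time, and enumeration delay, $O(n^{p+q+2})$. Their paper ends with two open problems.

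\begin{question}\label{q:birkhoff}
For types $(1,1)$ and $(1,n)$, can the partial order generating the lattice of robust stable matchings be computed in polynomial time?
\end{question}

\begin{question}\label{q:poly}
For $p,q\ge2$ and unbounded $p+q$, when can a robust stable matching be found in polynomial time?
\end{question}

We answer both by showing that lattice structure is lost gradually. Each additional changing worker costs only a constant factor in the bound on the number of lattices needed, and the number of changing firms plays no role.

\subsection{Our contributions}

Write $\cM_I$ for the set of stable matchings of an instance $I$ and $\cL_I$ for their lattice. A \emph{common sublattice} of several instances is a set of matchings that is a sublattice of each of their lattices, with the same meet and join in each. Our main result is the following. All algorithms in this paper are deterministic.

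\begin{theorem}\label{thm:main}
Let $(A,B)$ be of type $(p,q)$ with $1\le p\le q\le n$. Then $\cM_A\cap\cM_B$ is a union of $2^{O(p)}$ common sublattices, and partial orders generating all of them can be computed in time $2^{O(p)}n^2$. Moreover:
\begin{enumerate}
\item in time $2^{O(p)}n^2$ one can find a robust stable matching or report that none exists;
\item the robust stable matchings can be enumerated, without repetition, with delay $2^{O(p)}n^2$;
\item for arbitrary rational costs on worker--firm pairs, a robust stable matching of minimum cost can be found with $2^{O(p)}$ minimum cut computations in graphs of size $O(n^2)$;
\item the convex hull of the robust stable matchings has an extended formulation of size $2^{O(p)}n^2$.
\end{enumerate}
\end{theorem}

Thus, for every fixed $p$, a robust stable matching can be found in time linear in the size of the input, even if all firms change their lists. We also treat any number of instances.

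\begin{theorem}\label{thm:many}
Let $A_1,\dots,A_k$ be instances on the same agents in which all but $p\ge1$ workers have the same list throughout. The set of matchings stable in every $A_i$ is
\begin{enumerate}
\item[(a)] a disjoint union of at most $p!$ common sublattices, whose partial orders can be computed in time $O(p!\,p\,kn^2)$, and
\item[(b)] a union of $2^{O(p)}\log n$ common sublattices, whose partial orders can be computed in time $2^{O(p)}kn^2\log n$.
\end{enumerate}
Conclusions 1, 2 and 4 of Theorem~\ref{thm:main} hold with the bound $2^{O(p)}kn^2\log n$, and conclusion 3 holds with $2^{O(p)}\log n$ graphs of size $O(kn^2)$.
\end{theorem}

The case $p=1$ answers Question~\ref{q:birkhoff}: the partial order can be computed in $O(n^2)$ time for two instances. Next, the exponential dependence on $p$ cannot be avoided, even when $q=p$. We write ETH for the Exponential Time Hypothesis.

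\begin{theorem}\label{thm:lower}
For pairs $(A,B)$ of type $(p,p)$:
\begin{enumerate}
\item[(a)] unless ETH fails, no algorithm decides whether $\cM_A\cap\cM_B\neq\emptyset$ in time $2^{o(p)}n^{O(1)}$;
\item[(b)] for every $p$ there is a pair for which $\cM_A\cap\cM_B$ is not a union of fewer than $2^{\lfloor p/8\rfloor}$ sublattices of $\cL_A$;
\item[(c)] for infinitely many $p$ there is a pair for which every extended formulation of the convex hull of $\cM_A\cap\cM_B$ has size $2^{\Omega(p/\log p)}$.
\end{enumerate}
\end{theorem}

The upper and lower bounds together answer Question~\ref{q:poly}.

\begin{corollary}\label{cor:threshold}
Let $p(n)\le q(n)\le n$, and consider the problem of deciding whether a pair of type $(p(n),q(n))$ has a robust stable matching. It is solvable in polynomial time if $p(n)=O(\log n)$. It is not solvable in polynomial time if $p(n)=\omega(\log n)$, unless ETH fails. It is NP-complete if $p(n)\ge n^{\varepsilon}$ for a fixed $\varepsilon>0$.
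\end{corollary}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|c|c|}
\hline
\textbf{Type} & \textbf{Problem} & \textbf{\cite{GMRV}} & \textbf{This paper}\\ \hline
$(1,1)$, $(1,n)$ & Birkhoff partial order & open & $O(n^2)$\\ \hline
$(p,q)$ & search time, enumeration delay & $O(n^{p+q+2})$ & $2^{O(p)}n^2$\\ \hline
$(p,q)$, $p\ge2$ & structure & not a sublattice & $2^{\Theta(p)}$ sublattices\\ \hline
$(p,q)$, $p\ge2$ & geometry & LP not integral & exact LP of size $2^{O(p)}n^2$\\ \hline
\end{tabular}
\caption{Worst-case results when $p$ workers and $q\ge p$ firms change their lists.}
\end{table}

The proofs start from a simple observation. Suppose $(w,f)$ occurs in a stable matching of each instance, and $M$ is robust. If $w$ changes its mind about $f$ versus $M(w)$, then $f$ changes its mind about $w$ versus $M(f)$. After unusable pairs are discarded, this leaves each pair reversed with fewer than $p$ others in its worker's list, which gives the bound $p!$. To reach $2^{O(p)}$, we show that if no worker has more than $d$ pairwise reversed options, then $d$ can be halved by guessing only $O(p\log^2d/d)$ bits. Over all scales $d$, these guesses total $O(p)$ bits. We have not optimized the constant, and for small $p$ the bound $p!$ is the better one.

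\section{Related Work}

Mai and Vazirani~\cite{MV} studied robustness to a shift in one preference list, and Gangam et al.~\cite{GMRV22} treated an arbitrary permutation of one list. The paper~\cite{GMRV} collects these results and extends them to type $(p,q)$; it is the closest earlier work. We use its way of describing a sublattice, which is to add arcs to a rotation poset and contract the strongly connected components. Stable matchings that avoid prescribed pairs, which appear in our construction, were studied by Dias et al.~\cite{DFFS}.

Miyazaki and Okamoto~\cite{MO} proved NP-completeness for two instances. We give a short linear-size reduction of our own because it yields all three parts of Theorem~\ref{thm:lower}. Stability under several profiles was also studied by Aziz et al.~\cite{Aziz} and by Chen, Niedermeier and Skowron~\cite{CNS}. When one side does not change, the problem is polynomial~\cite{MO,CNS} and is closely related to Irving's super-stability~\cite{Irv}. For approval preferences in several layers, Bentert et al.~\cite{BBHK} obtained fixed-parameter algorithms under similarity assumptions on the preferences.

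Karlin, Oveis Gharan and Weber~\cite{KOW} proved that an instance has $2^{O(n)}$ stable matchings. Palmer and P\'alv\"olgyi~\cite{PP} lowered the base, and Kawarabayashi, Wada and Yoneda~\cite{KWY} recently reached $2.999^n$. Listing $\cM_A$ therefore solves our problem in time $2.999^n n^{O(1)}$. Such counting bounds do not give a bound in terms of $p$, since there can be exponentially many robust stable matchings even when $A=B$. Conversely, Theorem~\ref{thm:main} contains the $2^{O(n)}$ bound as a special case (Remark~\ref{rem:count}).

Our halving steps borrow from~\cite{PP} the idea that revealing a random part of a stable matching constrains the rest. Using a small fingerprint to confine an independent set goes back to Kleitman and Winston~\cite{KW}, and the hashing in Section~\ref{sec:many} is in the spirit of color-coding~\cite{AYZ}.

\section{Model and Preliminaries}

\subsection{Robust stable matchings}

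An instance has $n\ge2$ workers and $n$ firms, each with a strict and complete ranking of the other side. A \emph{pair} consists of a worker and a firm, and we say that it is \emph{at} each of these two agents. We regard an agent's list as a ranking of the pairs at that agent. For a perfect matching $M$ and an agent $a$, let $M(a)$ be the partner of $a$ and let $M_a$ be the pair of $M$ at $a$. A pair $e=(w,f)$ \emph{blocks} $M$ if $w$ prefers $e$ to $M_w$ and $f$ prefers $e$ to $M_f$. The matching is \emph{stable} if no pair blocks it. A \emph{stable pair} is a pair contained in some stable matching.

Fix instances $A_1,\dots,A_k$ on the same agents; for $k=2$ we call them $A$ and $B$. A matching is \emph{robust} if it is stable in all of them. Fix a set $P$ of $p\ge1$ workers such that every worker outside $P$ has the same list in all instances. Nothing is assumed about the firms. Let $E_0$ be the set of pairs that are stable pairs of every instance. For $E\subseteq E_0$, let $\cR(E)$ be the set of robust matchings contained in $E$. Then $\cR(E_0)$ is the set of all robust matchings.

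\subsection{The lattice of stable matchings}

The meet of two stable matchings gives each worker the better of its two partners, and the join gives it the worse. These operations make $\cM_I$ a distributive lattice $\cL_I$. The worker-optimal stable matching gives every firm its worst stable partner~\cite{GI}.

\begin{lemma}[\cite{GI}, Theorem 1.3.1]\label{lem:opposite}
If $M$ is a stable matching and $e=(w,f)\notin M$ is a stable pair of the same instance, then exactly one of $w$ and $f$ prefers $e$ to its pair in $M$.
\end{lemma}

For distinct pairs $x,y$ at an agent $a$, write $x\prec_I y$ if, in instance $I$, either $a$ is a worker who prefers $x$, or $a$ is a firm that prefers $y$. This is a linear order on the pairs at each agent. The notation is unambiguous because distinct pairs share at most one agent.

\subsection{The rotation poset}

We represent partial orders by digraphs with two special nodes $s$ and $t$, and we read an arc from $u$ to $v$ as ``$v$ \emph{forces} $u$''. A \emph{closed set} is a set of nodes that contains $s$, omits $t$, and contains every node forced by one of its members. The following summarizes the theory of rotations~\cite{IL,Gus}; see \cite[Chapters 2 and 3]{GI}.

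\begin{lemma}\label{lem:rotations}
For an instance $I$, one can compute in $O(n^2)$ time its stable pairs, a digraph $G_I$ of size $O(n^2)$, and nodes $\alpha_I(e),\beta_I(e)$ for each stable pair $e$, with the following properties. Every node forces $s$, and $t$ forces every node. The closed sets are in bijection with the stable matchings, with union corresponding to join and intersection to meet. If the closed set $C$ corresponds to $M$, and $e$ is a stable pair at a worker $w$, then
\[
\alpha_I(e)\in C\iff e\preceq_I M_w,\qquad \beta_I(e)\in C\iff e\prec_I M_w .
\]
\end{lemma}

The nodes other than $s,t$ are the rotations. The node $\alpha_I(e)$ is the rotation that creates $e$, or $s$ if there is none, and $\beta_I(e)$ is the rotation that removes $e$, or $t$ if there is none.

\section{Results}

Section~\ref{sec:conflicts} reduces our task to covering the robust matchings by sets of pairs that every worker ranks consistently, and proves the bound $p!$. Sections~\ref{sec:two} and~\ref{sec:many} construct single-exponential covers, for two instances and for many. Section~\ref{sec:alg} derives the algorithms, and Section~\ref{sec:lower} proves the lower bounds.

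\subsection{Structure of Robust Stable Matchings}\label{sec:conflicts}

\begin{definition}
Two pairs of $E_0$ \emph{conflict} if they share an agent who orders them differently in two of the instances. A worker is \emph{active} in $E\subseteq E_0$ if two pairs of $E$ at that worker conflict. The set $E$ is \emph{aligned} if no worker is active in it.
\end{definition}

\begin{lemma}\label{lem:transfer}
Let $M$ be robust and let $e=(w,f)\in E_0\setminus M$. In every instance $I$,
\[ M_w\prec_I e\iff M_f\prec_I e. \]
In particular, $e$ conflicts with $M_w$ if and only if it conflicts with $M_f$.
\end{lemma}

\begin{proof}
The left side says that $w$ does not prefer $e$ to $M_w$, and the right side says that $f$ prefers $e$ to $M_f$. These are equivalent by Lemma~\ref{lem:opposite}. Hence one side depends on $I$ exactly when the other does.
\end{proof}

\subsubsection{Aligned sets and their partial orders}

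\begin{lemma}\label{lem:aligned}
If $X\subseteq E_0$ is aligned, then $\cR(X)$ is a common sublattice, possibly empty. In $O(kn^2)$ time one can construct a digraph $G(X)$ whose closed sets form a lattice isomorphic to $\cR(X)$.
\end{lemma}

\begin{proof}
Take disjoint copies of $G_{A_1},\dots,G_{A_k}$, identify their nodes $s$, and identify their nodes $t$. The closed sets now correspond to tuples $(M^1,\dots,M^k)$ with $M^i\in\cM_{A_i}$. Obtain $G(X)$ by adding the following arcs for every $i$:
\begin{enumerate}
\item for each stable pair $e\notin X$ of $A_i$, the node $\alpha_{A_i}(e)$ forces $\beta_{A_i}(e)$;
\item for each $e\in X$, the nodes $\alpha_{A_1}(e)$ and $\alpha_{A_i}(e)$ force each other.
\end{enumerate}
By Lemma~\ref{lem:rotations}, the first kind of arc expresses exactly that $M^i\subseteq X$. The second kind expresses that, for each worker $w$, the set of pairs $e\in X$ at $w$ with $e\preceq_{A_i}M^i_w$ does not depend on $i$. All instances order the pairs of $X$ at $w$ in the same way, and this set is the initial segment ending at $M^i_w$. So, given the first condition, the second is equivalent to $M^1=\dots=M^k$.

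The closed sets of $G(X)$ therefore correspond to the tuples $(M,\dots,M)$ with $M\in\cR(X)$. The union of two closed sets is closed, and its $i$th coordinate is the join of the two matchings in $\cL_{A_i}$. Hence these $k$ joins coincide and lie in $\cR(X)$. The same holds for intersections and meets.
\end{proof}

The set $\cR(X)$ is empty exactly when $s$ and $t$ lie in the same strongly connected component of $G(X)$. Otherwise, contracting the components gives, in linear time, an acyclic digraph whose reachability relation is the partial order generating $\cR(X)$. As in~\cite{GMRV}, it has two dummy elements, the components of $s$ and $t$.

\subsubsection{Removing unusable pairs}

\begin{lemma}\label{lem:prune}
Let $E\subseteq E_0$, and let $Q$ be a set of $r\ge1$ workers that includes all workers active in $E$. In $O(krn^2)$ time one can compute $E'\subseteq E$ such that $\cR(E')=\cR(E)$ and:
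\begin{enumerate}
\item if two pairs of $E'$ conflict, then each has its worker in $Q$;
\item each pair of $E'$ conflicts with at most $r-1$ pairs of $E'$ at its worker, and with at most $r-1$ at its firm.
\end{enumerate}
\end{lemma}

\begin{proof}
First delete, simultaneously, all pairs that conflict with some $e=(w,f)\in E$ with $w\notin Q$. If such an $e$ conflicted with a pair of some $M\in\cR(E)$, then by Lemma~\ref{lem:transfer} it would conflict with $M_w$, and $w$ would be active. So no member of $\cR(E)$ is lost. Property 1 now holds, and it implies the bound at firms.

Next delete all pairs that conflict with $r$ or more remaining pairs at their worker. To see that this is safe, let $M\in\cR(E)$ and suppose that $M_w$ conflicts with a remaining pair $e=(w,f)$. Then $M_f$ also conflicts with $e$. Property 1 gives $w\in Q$ and $M(f)\in Q\setminus\{w\}$, so there are at most $r-1$ choices for $f$.

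The conflicts used in the first step all occur at firms. For each firm and each $i$, scan its $A_1$-list in both directions, keeping the extreme $A_i$-ranks of the pairs of $E$ seen so far whose workers are outside $Q$. This finds all pairs to be deleted in $O(kn^2)$ time. The second step takes $O(krn^2)$ time by direct comparison.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}(a)]
Start with $E=E_0$ and $Q=P$, and apply Lemma~\ref{lem:prune}. If $r=|Q|=1$, the resulting set $E'$ is aligned. Otherwise choose $w\in Q$ and greedily color the pairs of $E'$ at $w$ with $r$ colors, so that conflicting pairs get different colors. Branch on a color, and delete the pairs at $w$ of all other colors. Each member of $\cR(E)$ survives in exactly one branch. In each branch $w$ is no longer active, so we recurse with $Q\setminus\{w\}$. The recursion tree has $p!$ leaves and $O(p!)$ nodes. Apply Lemma~\ref{lem:aligned} at each leaf.
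\end{proof}

From now on, $E^*$ denotes the result of Lemma~\ref{lem:prune} for $E=E_0$ and $Q=P$. It contains every robust matching. All later deletions concern only its at most $pn$ pairs at workers of $P$.

\subsection{A Single-Exponential Cover for Two Instances}\label{sec:two}

\subsubsection{Sparse guesses}

For an integer $d\ge2$, put
\[ b(d)=\frac{p\,\bigl(1+8\ln(16d^5)\bigr)}{d}. \]
A \emph{$d$-guess} is a map from a subset of $P$ of size at most $b(d)$ to $\{1,\dots,d^4\}$. Let $\gamma(d)$ be the number of $d$-guesses.

\begin{lemma}\label{lem:count}
$\prod_{j\ge1}\gamma(2^j)=2^{O(p)}$.
\end{lemma}

\begin{proof}
We have
\[
\gamma(d)=\sum_{i\le b(d)}\binom pi d^{4i}\le d^{5b(d)}\sum_{i}\binom pi d^{-i}\le d^{5b(d)}\exp(p/d).
\]
Thus $\ln\gamma(2^j)=O(pj^2/2^j)$, and the sum over $j$ is $O(p)$.
\end{proof}

\begin{lemma}\label{lem:sample}
Suppose each $w\in P$ is assigned at most $16d^4$ subsets of $P$, each of size at least $d/8$. Then there is a set $S\subseteq P$ with $|S|\le b(d)$ that meets every subset assigned to a worker outside $S$.
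\end{lemma}

\begin{proof}
Let $\rho=8\ln(16d^5)/d$. If $\rho\ge1$, take $S=P$. Otherwise sample each worker of $P$ independently with probability $\rho$, and then add each worker that has an assigned subset missed by the sample. The expected size of the result is at most $p\rho+16d^4p\exp(-\rho d/8)=b(d)$.
\end{proof}

\subsubsection{Levels and tests}

For the rest of Section~\ref{sec:two}, let $k=2$. For pairs at a common agent, define
\[ x\lhd y\iff x\prec_A y\ \text{ and }\ y\prec_B x, \]
and write $x\unlhd y$ if $x\lhd y$ or $x=y$. At each agent, $\lhd$ is a strict partial order, and two pairs of $E_0$ conflict exactly when they are comparable in it. By Lemma~\ref{lem:transfer}, for robust $M$ and $e=(w,f)\in E_0\setminus M$,
\begin{equation}\label{eq:transfer}
e\lhd M_w\iff e\lhd M_f,\qquad M_w\lhd e\iff M_f\lhd e .
\end{equation}

The \emph{height} of $E\subseteq E^*$ is the largest size of a $\lhd$-chain of pairs of $E$ at a single worker. The height of $E^*$ is at most $p$, and a set of height at most $1$ is aligned.

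Fix $d\ge 2$ and a set $E\subseteq E^*$ of height at most $d$. The following definitions refer to the pairs of $E$ at one worker $w\in P$. Let $\ell(x)\in\{1,\dots,d\}$ be the largest size of a chain ending in $x$. A \emph{level} consists of all pairs with a given value of $\ell$. Two pairs in one level do not conflict, so $\prec_A$ and $\prec_B$ agree on each level. For $x\lhd y$, define the \emph{box}
\[
[x,y]=\{z: x\unlhd z\unlhd y\}=\{z: x\preceq_A z\preceq_A y,\ \ y\preceq_B z\preceq_B x\}.
\]
For each level and each $I\in\{A,B\}$, take the first pair $z$ of that level with $x\preceq_I z$, if there is one. Let $N(x)$ be the set of these pairs, so that $|N(x)|\le 2d$.

\begin{definition}
A \emph{test} of $x$ is a set of at least $d/4$ pairs that has the form $N(x)\cap[x,y]$ with $x\lhd y$, or $N(x)\cap[y,x]$ with $y\lhd x$.
\end{definition}

The number of boxes with endpoint $x$ may be far larger than $d$. The next lemma shows that a few tests per pair suffice to detect all boxes that contain a long chain.

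\begin{lemma}\label{lem:tests}
Each pair has at most $16d^4$ tests. If a chain of more than $d/2$ pairs starts at $x$ and ends at $y$, then $[x,y]$ contains a test of $x$ or a test of $y$.
\end{lemma}

\begin{proof}
A test of $x$ is the intersection of $N(x)$ with an interval of $\prec_A$ and an interval of $\prec_B$. It is determined by its first and last elements in the two orders, so there are at most $(2d)^4$ tests.

The pairs of the chain lie in distinct levels, so more than $d/2$ levels meet $[x,y]$. Let $L$ be one of them. The conditions $x\preceq_A z$ and $y\preceq_B z$ define final segments of $L$, and the other two conditions in the definition of the box define initial segments. So the first pair of $L\cap[x,y]$ is the first pair of one of the two final segments, and it belongs to $N(x)$ or to $N(y)$. Hence
\[ |N(x)\cap[x,y]|+|N(y)\cap[x,y]|>d/2, \]
and one of these two sets is a test.
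\end{proof}

\subsubsection{Halving the height}

In the following procedure, levels and tests are always those of the input set $E$.

\begin{wbox}
\textsc{HalveHeight}$(E,d,\sigma)$:\\
\textbf{Input:} A set $E\subseteq E^*$ of height at most $d$, and a $d$-guess $\sigma$ with domain $S$.\\
\textbf{Output:} A subset of $E$ of height at most $d/2$.
\begin{enumerate}
\item At each $w\in S$, keep only the pairs $g$ with $\ell(g)=\sigma(w)$. Call them \emph{anchors}.
\item At each $w\in P\setminus S$, delete every pair $x$ such that
\begin{enumerate}
\item $g\lhd e\unlhd x$ or $x\unlhd e\lhd g$ for some anchor $g$ and some $e\in E$ at $w$, or
\item some test of $x$ contains no pair that conflicts with an anchor.
\end{enumerate}
\item Return the remaining pairs.
\end{enumerate}
\end{wbox}

\begin{lemma}\label{lem:height}
For every $d$-guess, the output of \textsc{HalveHeight} has height at most $d/2$.
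\end{lemma}

\begin{proof}
Workers in $S$ and workers outside $P$ are not active in the output. Suppose a chain of more than $d/2$ pairs, from $x$ to $y$, survives at $w\in P\setminus S$. By Lemma~\ref{lem:tests}, the box $[x,y]$ contains a test of $x$ or of $y$. Both pairs survive Step 2(b), so some $e\in[x,y]$ conflicts with an anchor $g$. If $g\lhd e$, then Step 2(a) deletes $y$. If $e\lhd g$, it deletes $x$. Either case is a contradiction.
\end{proof}

\begin{lemma}\label{lem:survive}
Every $M\in\cR(E)$ is contained in the output of \textsc{HalveHeight} for some $d$-guess.
\end{lemma}

\begin{proof}
For each $w\in P$ and each test $T$ of $M_w$, assign to $w$ the set
\[ W(T)=\{M(f):(w,f)\in T\}, \]
which has $|T|\ge d/4$ elements. We check that $W(T)\subseteq P$. Each $e=(w,f)\in T$ either equals $M_w$ or conflicts with it. In the first case $M(f)=w$. In the second case $e$ conflicts with $M_f$, so $M(f)\in P$ by property 1 of Lemma~\ref{lem:prune}.

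Let $S$ be given by Lemma~\ref{lem:sample}, and put $\sigma(w)=\ell(M_w)$ for $w\in S$. Then $M_w$ is an anchor for each $w\in S$, so Step 1 keeps $M$. Moreover, \emph{no anchor conflicts with a pair of $M$}. Indeed, by Lemma~\ref{lem:transfer}, such an anchor at a worker $v$ would conflict with $M_v$, which lies in the same level.

Now let $w\in P\setminus S$. Suppose that $g\lhd e\unlhd M_w$ for an anchor $g$ and a pair $e=(w,f)$. As $w\notin S$, the agent shared by $g$ and $e$ is $f$. We have $e\unlhd M_f$, trivially if $e=M_w$ and by~\eqref{eq:transfer} otherwise. Transitivity at $f$ gives $g\lhd M_f$, so an anchor conflicts with a pair of $M$, which is impossible. The case $M_w\unlhd e\lhd g$ is symmetric. Hence Step 2(a) keeps $M_w$.

Finally, let $T$ be a test of $M_w$. By the choice of $S$, some $e=(w,f)\in T$ has $M(f)\in S$. Since $w\notin S$, we have $e\ne M_w$. So $e$ conflicts with $M_w$, and therefore with the anchor $M_f$. Hence Step 2(b) keeps $M_w$ as well.
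\end{proof}

\begin{lemma}\label{lem:covertwo}
For $k=2$, one can compute in time $2^{O(p)}n^2$ a family of $2^{O(p)}$ aligned sets such that every robust matching is contained in one of them.
\end{lemma}

\begin{proof}
Let $d_0$ be the least power of two with $d_0\ge\max\{2,p\}$, and start with the family $\{E^*\}$. For $d=d_0,d_0/2,\dots,2$, replace each set in the family by its outputs under \textsc{HalveHeight} for all $d$-guesses. The final sets are aligned by Lemma~\ref{lem:height}, and every robust matching lies in one of them by Lemma~\ref{lem:survive}. By Lemma~\ref{lem:count}, there are $2^{O(p)}$ sets and $2^{O(p)}$ calls. Computing $E^*$ takes $O(pn^2)$ time. A call examines at most $pn$ pairs, each with fewer than $2p$ conflicts, so a direct implementation takes $p^{O(1)}n^2$ time.
\end{proof}

\subsection{Extension to Multiple Instances}\label{sec:many}

For $k>2$ we no longer have the order $\lhd$, and we halve degrees instead of heights. Let $\Gamma$ be the graph on $E^*$ in which conflicting pairs are adjacent. Its maximum degree is less than $2p$, and pairs at workers outside $P$ are isolated. For a matching $M$ and $S\subseteq P$, write $M_S=\{M_w:w\in S\}$. In this subsection $\prec$ means $\prec_{A_1}$.

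Fix a power of two $d\ge8$ and a set $E\subseteq E^*$ such that $\Gamma[E]$ has maximum degree at most $d$.

\begin{definition}
A pair $g\in E$ \emph{excludes} $x\in E$ if they are adjacent, or if $\Gamma[E]$ has a path $g,e,m,x$ such that $g$ is at one agent of $e$, $x$ is at the other, and exactly one of $g\prec e$ and $x\prec e$ holds.
\end{definition}

Each pair is excluded by at most $d+d(d-1)^2\le d^3$ pairs. No pair of a robust matching $M$ excludes another pair of $M$. Indeed, adjacent pairs share an agent, and in the second case $g$ and $x$ would be the two pairs of $M$ that meet $e$, contrary to Lemma~\ref{lem:transfer}.

\begin{lemma}\label{lem:exclude}
For each $M\in\cR(E)$ there is $S\subseteq P$ with $|S|\le b(d)$ such that every pair of $M$ has at most $d/2-4$ neighbors in $\Gamma[E]$ that are excluded by no member of $M_S$.
\end{lemma}

\begin{proof}
Let $w\in P$ and $m=M_w$. Split the neighbors $e$ of $m$ into four lists, according to the agent shared with $m$ and to whether $e\prec m$. Sort each list by $\prec$, moving away from $m$.

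Consider one list $e_1,e_2,\dots$, and let $g_j$ be the pair of $M$ at the agent of $e_j$ not shared with $m$. The $g_j$ are distinct. By Lemma~\ref{lem:transfer}, $g_j$ is adjacent to $e_j$, so $g_j\in M_P$ and $g_j$ excludes $e_j$. For $l>j$, the pair $e_j$ lies between $m$ and $e_l$, so exactly one of $m\prec e_j$ and $e_l\prec e_j$ holds. Also $m\prec e_j$ if and only if $g_j\prec e_j$. The path $g_j,e_j,m,e_l$ thus shows that $g_j$ excludes $e_l$.

For each list with at least $d/8$ entries, assign to $w$ the set of workers of $g_1,\dots,g_{d/8}$. Let $S$ be given by Lemma~\ref{lem:sample}. If $w\in S$, then $m$ itself excludes all its neighbors. Otherwise each of the four lists has at most $d/8-1$ entries that are excluded by no member of $M_S$.
\end{proof}

Naming the pairs of $M_S$ would cost too much, so we guess only their hash values. We use two standard constructions.
\begin{itemize}
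\item For a set of size $N\ge 2$ and an integer $u$, one can construct in time $u^{O(1)}N\log N$ a family of $u^{O(1)}\log N$ maps into $\{1,\dots,u^2\}$ such that each subset of size at most $u$ is mapped injectively by one of them (\cite{AYZ}; see \cite[Section 5.6]{Cygan}).
\item There is an explicit family of $O(L^2)$ maps from $\{1,\dots,L\}$ to $\{1,\dots,D\}$ in which any two distinct elements collide under at most a $1/D$ fraction of the maps~\cite{CW}.
\end{itemize}

For robust $M$, at most $u=15p^4$ pairs lie within distance three of $M_P$ in $\Gamma$. Let $\Lambda$ be the first family for this $u$, defined on the pairs at workers of $P$. Say that $\lambda\in\Lambda$ \emph{suits} $M$ if it is injective on the pairs within distance three of $M_P$. Then $|\Lambda|=p^{O(1)}\log n$, and every robust matching is suited by some $\lambda$. Let $H_d$ be the second family for $L=u^2$ and $D=d^4$, so that $|H_d|=p^{O(1)}$.

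\begin{wbox}
\textsc{HalveDegree}$(E,d,\lambda,\eta,\sigma,\tau)$:\\
\textbf{Input:} $E$ and $d$ as above, $\lambda\in\Lambda$, $\eta\in H_d$, and two $d$-guesses $\sigma,\tau$.\\
\textbf{Output:} A subset of $E$ that induces maximum degree at most $d/2-4$.
\begin{enumerate}
\item Properly color $\Gamma[E]$ with colors $1,\dots,d+1$ by a fixed greedy rule. Call the coloring $\chi$.
\item Let $Y$ consist of all $g=(w,f)\in E$ such that $\sigma(w)$ is defined and equals $\eta(\lambda(g))$.
\item At each worker $w$ in the domain of $\tau$, keep only the pairs of color $\tau(w)$. At every other worker, delete the pairs excluded in $\Gamma[E]$ by a member of $Y$.
\item Simultaneously delete all pairs that still have more than $d/2-4$ neighbors, and return the rest.
\end{enumerate}
\end{wbox}

\begin{lemma}\label{lem:degree}
If $\lambda$ suits $M\in\cR(E)$, then $M$ is contained in the output of \textsc{HalveDegree} for some $\eta,\sigma,\tau$.
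\end{lemma}

\begin{proof}
Take $S$ from Lemma~\ref{lem:exclude}. Choose $\eta\in H_d$ uniformly at random and put $\sigma(w)=\eta(\lambda(M_w))$ for $w\in S$. Then $M_S\subseteq Y$. Call $w\in P$ \emph{spoiled} if some member of $Y$ excludes $M_w$.

Let $g$ be a pair that excludes $M_w$, and let $v\in P$ be its worker. Then $g\ne M_v$, and both pairs lie within distance three of $M_P$, so $\lambda(g)\neq\lambda(M_v)$. The pair $g$ belongs to $Y$ only if these two labels collide under $\eta$, which has probability at most $d^{-4}$. The expected number of spoiled workers is therefore at most $pd^3d^{-4}=p/d\le b(d)$. Fix $\eta$ with at most $b(d)$ spoiled workers, and put $\tau(w)=\chi(M_w)$ for exactly these workers. Step 3 then keeps all of $M$.

Let $x$ be a neighbor of a pair of $M$, and suppose that a member of $M_S$ excludes $x$. We claim that Step 3 deletes $x$. This is clear if the worker $v$ of $x$ is not spoiled. If $v$ is spoiled, note that $x$ is adjacent to $M_v$ by Lemma~\ref{lem:transfer}, so $\chi(x)\ne\tau(v)$. This proves the claim. By Lemma~\ref{lem:exclude}, Step 4 also keeps all of $M$.
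\end{proof}

\begin{lemma}\label{lem:covermany}
For any $k$, one can compute in time $2^{O(p)}kn^2\log n$ a family of $2^{O(p)}\log n$ aligned sets such that every robust matching is contained in one of them.
\end{lemma}

\begin{proof}
Let $d_0$ be the least power of two with $d_0\ge\max\{8,2p\}$. For each $\lambda\in\Lambda$, start from $E^*$ and apply \textsc{HalveDegree} for $d=d_0,d_0/2,\dots,8$, branching over all $\eta,\sigma,\tau$ in each round. The last round leaves no conflicts. By Lemma~\ref{lem:degree}, every robust matching suited by $\lambda$ survives in some branch. By Lemma~\ref{lem:count}, the number of final sets is at most
\[
|\Lambda|\prod_d|H_d|\,\gamma(d)^2\le p^{O(\log p)}\,2^{O(p)}\log n=2^{O(p)}\log n .
\]
Computing $E^*$ and $\Gamma$ takes $O(kpn^2)$ time, and each call takes $p^{O(1)}n^2$ time.
\end{proof}

\subsection{Algorithms and the Robust Stable Matching Polytope}\label{sec:alg}

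\begin{proof}[Proof of Theorem~\ref{thm:main} and of the rest of Theorem~\ref{thm:many}]
Let $X_1,\dots,X_K$ be the aligned sets of Lemma~\ref{lem:covertwo} or Lemma~\ref{lem:covermany}, respectively. The set of robust matchings is $\bigcup_j\cR(X_j)$. By Lemma~\ref{lem:aligned}, each $\cR(X_j)$ is a common sublattice, and all their partial orders can be computed in $O(Kkn^2)$ time. Discard the empty sublattices.

\emph{Search.} If no sublattice remains, there is no robust matching. Otherwise the strongly connected component of $s$ in any remaining $G(X_j)$ is a closed set, and it gives a robust matching.

\emph{Enumeration.} Contract the strongly connected components of $G(X_j)$, and order the nodes so that each forces only earlier ones. The lexicographic successor of a closed set $C$ is found in linear time: take the last node $v\notin C\cup\{t\}$ that forces only members of $C$, add $v$, and remove all later nodes. So $\cR(X_j)$ can be listed with delay $O(kn^2)$.

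To avoid repetitions we use a known device for unions~\cite{DS}. To list $\bigcup_{i\le j}\cR(X_i)$, run the procedure for $\bigcup_{i<j}\cR(X_i)$. Whenever it produces a matching contained in $X_j$, output instead the next matching in the listing of $\cR(X_j)$; output its other matchings unchanged. When it finishes, output the rest of $\cR(X_j)$. Each matching appears once, and each of the $K$ stages adds $O(kn^2)$ to the delay.

\emph{Minimum cost.} Let $y$ be the indicator vector of a closed set of $G(X_j)$. By Lemma~\ref{lem:rotations}, the indicator vector $z$ of its matching is given by
\begin{equation}\label{eq:projection}
z_e=y_{\alpha_{A_1}(e)}-y_{\beta_{A_1}(e)}
\end{equation}
for stable pairs $e$ of $A_1$, and $z_e=0$ for other pairs. So the cost is linear in $y$. As in the case of one instance~\cite{ILG}, a closed set of minimum weight is found with one minimum cut computation~\cite{Pic}. Take the best result over all $j$.

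\emph{Extended formulation.} Consider the system $y_s=1$, $y_t=0$, and $y_v\le y_u$ whenever $v$ forces $u$. It is totally unimodular, so it describes the convex hull of the closed sets of $G(X_j)$. With~\eqref{eq:projection}, it is an extended formulation of size $O(kn^2)$ for the convex hull of $\cR(X_j)$. By Balas's theorem~\cite{Bal}, the convex hull of a union of nonempty polytopes with formulations of sizes $m_j$ has a formulation of size $O(\sum_j(m_j+1))$. Here this is $O(Kkn^2)$.
\end{proof}

\begin{remark}\label{rem:count}
Given any instance $A$, form $B$ by letting every agent list its stable partners in reverse order, followed by all other agents of the opposite side. By Lemma~\ref{lem:opposite}, every stable matching of $A$ is stable in $B$. On $\cM_A$, the meet of $B$ is the join of $A$, so a common sublattice has at most one element. Theorem~\ref{thm:main} with $p=n$ therefore recovers the bound $|\cM_A|=2^{O(n)}$ of~\cite{KOW}.
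\end{remark}

\subsection{Lower Bounds}\label{sec:lower}

Call a CNF formula \emph{mixed} if every clause has two or three literals on distinct variables, and every clause with three literals has literals of both signs. Its \emph{size} is the number of variables plus the number of clauses.

\begin{lemma}\label{lem:reduction}
From a mixed formula of size $m$ one can construct in polynomial time a pair $(A,B)$ with at most $3m$ workers whose robust stable matchings correspond bijectively to the satisfying assignments together with a choice of one true literal in each clause.
\end{lemma}

\begin{proof}
A \emph{gadget} of size $r\in\{2,3\}$ has workers $w_i$ and firms $f_i$ for $i\in\mathbb{Z}_r$. Its $r$ \emph{states} are the matchings $\{(w_i,f_{i+j}):i\in\mathbb{Z}_r\}$ for $j\in\mathbb{Z}_r$. In each instance we choose a linear order of the states. The workers rank the firms of their gadget in this order, with the first state best, and the firms rank the workers in the reverse order.

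A \emph{link} from a gadget $G$ to another gadget $H$ is a pair consisting of a worker of $G$ and a firm of $H$. Links in $A$ use the agents of index $0$, and links in $B$ use those of index $1$. In each instance, an agent places its link partners for that instance, in any order, just above its worst partner from its own gadget. All remaining agents go at the end of its list.

Each variable has a gadget of size two with states \emph{false} and \emph{true}. False is first in $A$, and true is first in $B$. Each clause has a gadget with one state for each literal. For a clause with two literals, use the same order in both instances. For a clause with three literals, put a negative literal first and a positive literal last in $A$. In $B$, put the third literal first if it is positive and last if it is negative, and order the other two arbitrarily. Every literal of a clause $C$, on a variable $x$, now falls under some row of the following table. Choose one such row and add its link.
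\begin{center}
\begin{tabular}{|l|l|}
\hline
\textbf{Literal} & \textbf{Link}\\ \hline
positive, last in $A$ & from $C$ to $x$ in $A$\\
negative, first in $A$ & from $x$ to $C$ in $A$\\
positive, first in $B$ & from $x$ to $C$ in $B$\\
negative, last in $B$ & from $C$ to $x$ in $B$\\ \hline
\end{tabular}
\end{center}

We first show that a robust matching puts every gadget in a state. In either instance, the first states give all workers their first choices, so they form the worker-optimal stable matching. Hence in every stable matching each firm does at least as well as its worst gadget partner, and so is matched within its gadget or along a link of that instance. No pair is a link in both instances, so a robust matching stays within the gadgets.

In a gadget of size two, every perfect matching is a state. In a gadget of size three, a perfect matching that is not a state contains one pair from each state. Take the worker of its pair from the last state of $A$, and the firm of its pair from the first state of $A$. These two form a pair of the middle state, which blocks the matching in $A$.

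Now suppose every gadget is in a state. Then only links can block. A link from $G$ to $H$ blocks in its instance exactly when $G$ is in its last state and $H$ is in its first. In each row of the table, this says that the clause has chosen the literal and the literal is false. The lemma follows.
\end{proof}

We can \emph{pad} a pair with $n_0$ workers to any size $n\ge n_0$. Add couples of a new worker and a new firm who rank each other first and have the same lists in both instances, and append the new agents to the old lists. Every stable matching contains the new couples, so the robust matchings are otherwise unchanged. The padded pair has type $(n_0,n_0)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Any 3-CNF formula can be made mixed with a linear increase in size. Remove repeated literals and tautologies, and propagate unit clauses. Then replace each clause $x\vee y\vee z$ by $(x\vee y\vee\neg v)\wedge(v\vee z)$ with a new variable $v$, and treat all-negative clauses symmetrically. By the sparsification lemma~\cite{IPZ}, ETH implies that for some $\delta>0$, satisfiability of 3-CNF formulas of size $m$ cannot be decided in time $O(2^{\delta m})$. By Lemma~\ref{lem:reduction}, there is then $\delta'>0$ such that existence of a robust matching on $n_0$ workers cannot be decided in time $O(2^{\delta'n_0})$. Take $p=n=n_0$.

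(b) Let $m=\lfloor p/8\rfloor$; we may assume $m\ge1$. Apply the construction to $\bigwedge_{i\le m}(x_i\vee y_i)\wedge(\neg x_i\vee\neg y_i)$. It has $8m$ workers and $2^m$ robust matchings, one for each satisfying assignment. The meet in $\cL_A$ of two different ones makes both $x_i$ and $y_i$ false for some $i$, so it is not robust. Thus a sublattice of $\cL_A$ consisting of robust matchings has at most one element.

(c) G\"o\"os, Jain and Watson~\cite{GJW} constructed a family of bounded-degree graphs on $N$ vertices whose independent set polytopes need extended formulations of size $2^{\Omega(N/\log N)}$. For such a graph, take a variable for each vertex and a clause $\neg x_u\vee\neg x_v$ for each edge. Lemma~\ref{lem:reduction} gives a pair with $p=\Theta(N)$ workers. Project the convex hull of its robust matchings onto one pair from the true state of each variable gadget. The image is the independent set polytope, so the lower bound carries over.
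\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
The first claim follows from Theorem~\ref{thm:main}. For the second, suppose $p(n)=\omega(\log n)$ and there is an $O(n^c)$-time algorithm, where $c\ge2$. Fix $0<\varepsilon<\delta'/c$, with $\delta'$ as above, and pad a given pair with $n_0$ workers to size $n=\lceil2^{\varepsilon n_0}\rceil$. For large $n_0$ we have $p(n)\ge n_0$, so the padded pair has type $(p(n),q(n))$. It is then solved in time $O(2^{\delta'n_0})$, contradicting ETH. For the third claim, pad the pair of Lemma~\ref{lem:reduction} to size $\lceil n_0^{1/\varepsilon}\rceil$, which gives a polynomial reduction from 3-SAT. Membership in NP is clear.
\end{proof}

\begin{remark}
\textbf{Open Problem.} For an unbounded number of instances, Theorem~\ref{thm:many} gives a cover by $\min\{p!,\,2^{O(p)}\log n\}$ common sublattices. We do not know whether $2^{O(p)}$ always suffice, as they do for two instances. Even for two instances, we do not know whether the $2^{O(p)}$ sublattices can be chosen to be disjoint.
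\end{remark}

\end{document}
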